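\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bfs}{\boldsymbol}
\newcommand{\A}{\mathbb A}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ql}{\mathbb Q_\ell}
\newcommand{\fq}{\mathbb F_q}
\newcommand{\cfq}{\overline{\mathbb F}_q}
\newcommand{\wt}{{\sf wt}}
\newcommand{\tp}{{\sf top}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\bl}{{\bfs\lambda}}
\newcommand{\bn}{{\bfs\nu}}

\begin{document}

\title[Factorization on families of large rank]{Factorization patterns on nonlinear families of large rank over a finite field}
\author{Claude}
\date{Autonomous unpublished manuscript}

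\begin{abstract}
Let $\mathcal A$ be the family of monic polynomials of degree $r$ over $\fq$ whose coefficients satisfy $m$ equations of degree at most $d$. We show that the number of elements of $\mathcal A$ with a given factorization pattern differs from its expected value by $\mathcal O(q^{r-\rho/4+o(r)})$, where $\rho$ is the Birch rank of the equations. For nonlinear equations which are smooth at infinity the error is $\mathcal O(q^{(3r+m)/4+o(r)})$, compared with $\mathcal O(q^{r-m-1/2})$ in the theorem of Matera, P\'erez and Privitelli. No condition on the characteristic or on discriminant loci is needed. The constants are explicit, and they yield an asymptotic formula for the irreducible elements as $r\to\infty$ over any fixed field with $q>(2d+2)^4$. We also obtain a power saving, uniform in the pattern, over every field of characteristic greater than $2d$.
\end{abstract}

\maketitle

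\section{Introduction}

A basic question about polynomials over a finite field $\fq$ is how often each way of factoring occurs. A monic polynomial of degree $r$ has factorization pattern $\bl:=1^{\lambda_1}\cdots r^{\lambda_r}$ if it has $\lambda_i$ irreducible factors of degree $i$, counted with multiplicity. Cohen \cite{Coh70} proved that, for large $q$, the frequency of $\bl$ is close to $\mathcal T(\bl):=1/\prod_i i^{\lambda_i}\lambda_i!$, which is the frequency of the cycle type $\bl$ in the symmetric group $\mathbb S_r$. In \cite{Coh72} he called a family of polynomials uniformly distributed when it shares this property.

Families given by linear conditions on the coefficients have been studied extensively (see, e.g., \cite{Pol13}, \cite{BBR15}, \cite{Ha16}, \cite{CMP17}). The Riemann hypothesis for curves evaluates linear exponential sums over irreducible polynomials with an error of order about $q^{3r/4}$ \cite{Hay66}. For short intervals and for progressions with square--free modulus, Sawin (\cite{Saw21}, \cite{Saw21b}) comes close to square--root cancellation over suitable fields.

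The nonlinear case was posed in \cite[Problem 2.2]{GHP99}. Matera, P\'erez and Privitelli \cite{MPP20} consider a family $\mathcal A$ defined by $m$ equations which omit one coefficient. Under six hypotheses, on smoothness and on discriminant and subdiscriminant loci, they show that the set $\mathcal A_\bl$ of its elements with pattern $\bl$ satisfies
\begin{equation}\label{eq: MPP}
|\mathcal A_\bl|=\mathcal T(\bl)\,q^{r-m}+\mathcal O(q^{r-m-1/2}).
\end{equation}
Gim\'enez and the same authors \cite{GMPP23} improve this for smooth systems which omit the last $k$ coefficients. They count the points of the associated symmetric variety with a saving of $q^{-(k-1)/2}$, when the characteristic $p$ of $\fq$ does not divide $r(r-1)\cdots(r-k+1)$.

For fixed $q$ and growing $r$, the irreducible polynomials on certain quadrics have been counted. M\'erai \cite{Mer24} treats the Rudin--Shapiro form with error exponent $27r/28$, and Cheng \cite{Che26} treats banded quadratic forms with exponent $19r/20$. In a related direction, Mili\'cevi\'c and Randjelovi\'c \cite{MR25}, following \cite{BL19}, bound the correlation of the M\"obius function with polynomial phases of degree $d<p$. Their power saving has an unspecified exponent depending on $d$. In this article we reach the exponent $3r/4+o(r)$ of the linear theory for equations of any degree and in any characteristic.

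We turn to the precise statements. Let $r,d\ge2$ and let $\fq[T]_r$ be the set of polynomials $f=T^r+a_{r-1}T^{r-1}+\cdots+a_0$ over $\fq$. For $G\in\fq[A_{r-1},\ldots,A_0]$ we write $G(f):=G(a_{r-1},\ldots,a_0)$. Given $G_1,\ldots,G_m$ of degree at most $d$, and $L_1,\ldots,L_{m'}$ of degree $1$ with $m'\ge0$, we set
\begin{align*}
\mathcal L&:=\{f\in\fq[T]_r: L_1(f)=\cdots=L_{m'}(f)=0\},\\
\mathcal A&:=\{f\in\mathcal L: G_1(f)=\cdots=G_m(f)=0\}.
\end{align*}

Let $G^\tp$ be the homogeneous component of highest degree of $G$, and $G^\wt$ its component of highest weight for $\wt(A_j):=r-j$. The \emph{rank} of $G$ is
$$\rk(G):=\operatorname{codim}\{\bfs a\in\cfq^{\,r}:\nabla G^\tp(\bfs a)=\nabla G^\tp(\bfs 0)\},$$
and the \emph{weighted rank} $\rk_\wt(G)$ is defined in the same way from $G^\wt$. Both vanish if $\deg G\le1$. If $\deg G\ge2$, then $\rk(G)$ is the codimension of the critical locus of $G^\tp$, as in the work of Birch \cite{Bir62}. We call $\sum_iy_iG_i+\sum_jz_jL_j$ an \emph{essential combination} if $\bfs y\in\fq^m\setminus\{\bfs0\}$ and $\bfs z\in\fq^{m'}$. For a positive integer $\rho$, we assume \emph{one} of the following conditions:
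\begin{itemize}
\item[$({\sf R})$] Every essential combination has rank at least $\rho$.
\item[$({\sf R}_\wt)$] Every essential combination has weighted rank at least $\rho$.
\end{itemize}

Condition $({\sf R})$ holds with $\rho=r-m$ when the $G_i$ are nonlinear and their leading forms define a smooth complete intersection. In particular it holds for general equations. Such equations lie outside the scope of \cite{MPP20} and \cite{GMPP23}, whose Jacobian condition, read at the origin, requires each $G_i^\wt$ to have a linear term. Condition $({\sf R}_\wt)$ holds with $\rho=r-2$ for the nonlinear example of \cite{MPP20}. Our hypotheses do not contain those of \cite{MPP20}, and we obtain nothing for families of small rank.

Denote by $\gamma$ the largest distance from a prime not exceeding $r+1$ to the next prime. We have $\gamma\ge2$, and $\gamma=\mathcal O(r^{0.525})$ by \cite{BHP01}. Let $M(\bl):=r!/\prod_ii!^{\lambda_i}$. Our main result is the following.

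\begin{theorem}\label{th: main}
Set $\kappa:=\max\{\frac\rho4-\frac{\gamma-1}2,\frac\rho6\}$ under $({\sf R})$, and $\kappa:=\frac\rho6$ under $({\sf R}_\wt)$. For every $q$ and every factorization pattern $\bl$,
$$\big||\mathcal A_\bl|-q^{-m}|\mathcal L_\bl|\big|\le 5\,r\,M(\bl)\,(2d+2)^r\,q^{\,r-\kappa}.$$
The same bound holds if only square--free polynomials are counted.
\end{theorem}

If $m'=0$, then $|\mathcal L_\bl|=\prod_i\binom{\pi_i+\lambda_i-1}{\lambda_i}=\mathcal T(\bl)q^r+\mathcal O(q^{r-1})$, where $\pi_i$ is the number of monic irreducible polynomials of degree $i$. Hence our error term is of smaller order in $q$ than that of \eqref{eq: MPP} as soon as $\rho>6m+3$, and the gain grows linearly with $\rho$. The change of main term is necessary: already for $\fq[T]_r$ and $\bl=1^r$, the frequency $\mathcal T(\bl)$ is off by a term of order $1/q$. For irreducible polynomials we have $M(\bl)=1$, and for patterns with $c$ factors we have $M(\bl)\le c^r$. The theorem is therefore also useful when $q$ is fixed and large and $r\to\infty$.

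As in \cite{MPP20}, we count points on a variety of roots, whose singular locus must be small. We compactify this variety in $(\Pp^1)^r$ instead of $\Pp^r$. The main new step is Theorem \ref{th: singular locus}. It shows that the preimage in $(\Pp^1)^r$ of \emph{any} smooth nonlinear hypersurface of binary forms has singular locus of dimension at most $r/2+o(r)$, and the constant $1/2$ is optimal. The proof reduces a Chern class modulo an auxiliary prime, which is where $\gamma$ comes from. The passage from singularities to cohomology is that of Katz's appendix to \cite{Hoo91}, which was brought to factorization problems in \cite{HM19} and \cite{Saw21}. Our bound on Betti numbers is an equivariant form of the method of Wan and Zhang \cite{WZ25}. Polynomials with repeated factors are too numerous to be discarded, so we account for them exactly.

Our second result has a smaller saving, but it is uniform in $\bl$ and does not need $q$ to be large.

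\begin{theorem}\label{th: fixed field}
Assume $({\sf R})$ and $p>2d$. For every factorization pattern $\bl$,
$$\big||\mathcal A_\bl|-q^{-m}|\mathcal L_\bl|\big|\le(r+2)^5\,q^r\Big(\frac{2d}q\Big)^{(\rho-4)/(10\cdot4^d)}.$$
\end{theorem}

There are $e^{\mathcal O(\sqrt r)}$ patterns. Thus, if $q$ is fixed, $\mathcal L\neq\emptyset$, $\rho\ge r/2$ and $m+m'\le\varepsilon r$ for a suitable $\varepsilon=\varepsilon(q,d)>0$, the distributions of patterns on $\mathcal A$ and on $\mathcal L$ are exponentially close in total variation.

Section \ref{sec: notions} gathers the tools we use. Section \ref{sec: geometry} bounds the singular locus of the variety of roots, and Section \ref{sec: cohomology} studies its cohomology. Theorem \ref{th: main} is proved in Section \ref{sec: patterns} and applied to examples in Section \ref{sec: examples}. Section \ref{sec: fixed field} contains the proof of Theorem \ref{th: fixed field}.

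\section{Basic notions on ranks and cohomology}\label{sec: notions}

Throughout, $n\le r$, and varieties are taken over $\cfq$ unless stated otherwise. Let $E_n$ be the space of polynomials in $T$ of degree at most $n$, which we identify with the space of binary forms of degree $n$. The monic polynomials of degree $n$ form the affine space $\A^n=T^n+E_{n-1}$. The ranks of a polynomial on $\A^n$ are defined as in the introduction, with $\wt(A_j):=n-j$. Gradients are regarded as linear functionals.

For any integer $\rho$, we write $\kappa(\rho)$ for the function in Theorem \ref{th: main} which corresponds to the rank being used. In both cases it is increasing, $\kappa(0)=0$, and
\begin{equation}\label{eq: kappa}
\kappa(\rho-2j)\ge\kappa(\rho)-j/2\qquad(j\ge0).
\end{equation}

\subsection{Ranks}
Let $F$ be homogeneous for some positive weights on the variables, and put $Z(F):=\{\bfs a:\nabla F(\bfs a)=\nabla F(\bfs0)\}$.

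\begin{lemma}\label{lemma: rank}
{\rm(i)} Every fiber of $\nabla F$ has dimension at most $\dim Z(F)$.

{\rm(ii)} If $U$ is a coordinate subspace of codimension $j$, then $\dim Z(F|_U)\le\dim Z(F)+j$. If all weights are equal, this holds for any linear subspace.
\end{lemma}

\begin{proof}
Each component of $\nabla F-\nabla F(\bfs 0)$ is zero or homogeneous of positive weight. Hence weighted scaling permutes the fibers. Every orbit has $\bfs0$ in its closure, so (i) follows from the upper semicontinuity of the local fiber dimension. For (ii), each irreducible component of $Z(F|_U)$ contains $\bfs0$, and $Z(F)\cap U$ is cut out from $Z(F|_U)$ by $j$ equations which vanish at $\bfs0$.
\end{proof}

For $G$ on $\A^n$ and $k$ monic of degree $j$, define $G^{[k]}$ on $\A^{n-j}$ by $G^{[k]}(g):=G(kg)$. Clearly $\deg G^{[k]}\le\deg G$.

\begin{lemma}\label{lemma: fixing a factor}
We have $\rk(G^{[k]})\ge\rk(G)-2j$ and $\rk_\wt(G^{[k]})\ge\rk_\wt(G)-2j$.
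\end{lemma}

\begin{proof}
The component of $G^{[k]}$ of degree $\deg G$ is the restriction of $G^\tp$ to $kE_{n-j-1}$. Its component of weight $\wt(G)$ is the restriction of $G^\wt$ to $T^jE_{n-j-1}$. There are no higher components, and both subspaces have codimension $j$ in $E_{n-1}$. By Lemma \ref{lemma: rank}(ii), restriction lowers the codimension of $Z$ by at most $2j$. If the asserted lower bound is positive, the restriction is therefore nonzero, and it is the leading component of $G^{[k]}$.
\end{proof}

\subsection{Cohomology of complete intersections}
Fix a prime $\ell\ne p$. Here the ground field is any algebraically closed field of characteristic different from $\ell$. Consider the finite morphism
$$\Pi:\A^n\to\A^n,\qquad\bfs x\mapsto(T-x_1)\cdots(T-x_n).$$
For a closed $W\subset\A^n$ and an irreducible character $\chi$ of $\mathbb S_n$, let $b^i_\chi(W)$ be the multiplicity of $\chi$ in $H^i_c(\Pi^{-1}(W),\Ql)$. It equals $\dim H^i_c(W,\mathcal F_\chi)$, where $\mathcal F_\chi:=\operatorname{Hom}_{\mathbb S_n}(\chi,\Pi_*\Ql)$.

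Suppose that $W$ is a set--theoretic complete intersection of dimension $v$. Then so is $\Pi^{-1}(W)$, and hence $\mathcal F_\chi[v]$ is perverse on $W$. This has three standard consequences.
\begin{itemize}
\item[$({\sf C}_1)$] $b^i_\chi(W)=0$ for $i<v$.
\item[$({\sf C}_2)$] Let $v\ge1$ and let $A$ be a general hypersurface of a given degree. Then $b^{i+2}_\chi(W)\le b^i_\chi(W\cap A)$ for $i\ge v-1$, with equality for $i\ge v$.
\item[$({\sf C}_3)$] Let $W_t$ be defined by $n-v$ equations depending polynomially on $t\in\A^1$, with $\dim W_t=v$ for $t=0$ and for general $t$. Then $b^v_\chi(W_0)\le b^v_\chi(W_t)$ for general $t$.
\end{itemize}
Property $({\sf C}_1)$ is Artin's vanishing theorem \cite[\S4.1]{BBD82}. Property $({\sf C}_2)$ is Deligne's weak Lefschetz theorem for perverse sheaves (\cite[Appendix]{Kat93}; see also \cite{WZ25}), applied to a Veronese embedding. Property $({\sf C}_3)$ is the specialization principle of \cite{WZ25}. To see it, remove finitely many $t\neq0$, so that the total space is a complete intersection of dimension $v+1$, with an affine projection $g$ to the $t$--line. By Artin's theorem $Rg_!\mathcal F_\chi[v+1]$ lies in nonnegative perverse degrees. Thus $R^vg_!\mathcal F_\chi$ has no nonzero section supported at a point, and its stalk at $0$ embeds in the generic stalk.

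\section{The geometry of the variety of roots}\label{sec: geometry}

To a polynomial $G$ on $\A^n$ we attach the hypersurface $W:=\{G=0\}$ and its variety of roots $V:=\Pi^{-1}(W)$. In this section we bound the singularities of $V$, including those at infinity. We begin with a classical description of the differential of multiplication (compare \cite{LS16}), valid over any algebraically closed field.

\begin{lemma}\label{lemma: differential}
{\rm(i)} Let $f=l_1\cdots l_n$ with $l_j\in E_1\setminus\{0\}$. Suppose that exactly $N$ factors are distinct up to scalars, and let $h$ be the quotient of $f$ by their product. Then the forms $f/l_j$ span $hE_{N-1}$, and $\sum_j(f/l_j)E_1=hE_N$.

{\rm(ii)} Let $\Xi_e$ be the set of functionals on $E_n$ which vanish on $hE_{n-e}$ for some nonzero $h\in E_e$. Then $\dim\Xi_e\le2e$.
\end{lemma}

\begin{proof}
By Lagrange interpolation, the products of $N-1$ out of $N$ distinct linear forms are a basis of $E_{N-1}$. This gives (i). In (ii), $h$ varies in a projective space of dimension $e$, and $hE_{n-e}$ has codimension $e$.
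\end{proof}

\subsection{The singular locus in a product of projective lines}
We need the following case of Wilson's theorem on inclusion matrices \cite{Wil90}. We include the usual $\mathfrak{sl}_2$ argument.

\begin{lemma}\label{lemma: Lefschetz mod prime}
Let $\varpi$ be a prime, and let $H$ be a linear form with nonzero coefficients in $\mathbb F_\varpi[z_1,\ldots,z_N]/(z_1^2,\ldots,z_N^2)$. If $2c+b\le N$ and $c+b<\varpi$, then multiplication by $H^b$ is injective in degree $c$.
\end{lemma}

\begin{proof}
We may rescale so that $H=\sum z_i$, and we use induction on $c$. Suppose that $H^by=0$ with $y\ne0$ of degree $c$. Setting to zero $N-2c-b$ variables absent from some monomial of $y$, we may assume that $N=2c+b$.

Let $D$ be the linear map which sends a monomial to the sum of the monomials obtained by deleting one variable. In degree $i$ we have $DH-HD=N-2i$, whence
$$DH^jy=H^jDy+j(b-j+1)H^{j-1}y.$$
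Taking $j=b+1$ gives $H^{b+1}Dy=0$. So $Dy=0$, trivially if $c=0$ and by induction otherwise. Then $0=D^bH^by=(b!)^2y$, which is impossible because $b<\varpi$.
\end{proof}

Identify $\Pp^1$ with $\Pp(E_1)$. For a form $F$ on $E_n$, let $\Sigma(F)\subset(\Pp^1)^n$ be the closed set of points $(l_1,\ldots,l_n)$ such that, for $f:=l_1\cdots l_n$, the functional $\nabla F(f)$ vanishes on $(f/l_j)E_1$ for all $j$. By the chain rule, $\Sigma(F)$ contains every point at which the equation $F(l_1\cdots l_n)$ vanishes together with its differential.

\begin{theorem}\label{th: singular locus}
Let $1\le n\le r$ and let $F$ be a form of degree $d\ge2$ on $E_n$ with $\dim Z(F)\le s$. Then
$$\dim\Sigma(F)\le\min\Big\{\frac{2n+s-1}3,\ \frac{n+s+2\gamma-3}2\Big\}.$$
\end{theorem}

\begin{proof}
Let $Y$ be an irreducible component of $\Sigma(F)$, of dimension $t$. Group the coordinates which coincide identically on $Y$ into $N$ blocks, of sizes $\mu_1,\ldots,\mu_N$. Then $Y$ is a closed subvariety of a diagonal $B\cong(\Pp^1)^N$, and a general point $(l_1,\ldots,l_N)$ of $Y$ has distinct coordinates. On $B$ we put
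$$f:=\prod_il_i^{\mu_i},\qquad h:=\prod_il_i^{\mu_i-1}.$$
By Lemma \ref{lemma: differential}(i),
\begin{equation}\label{eq: tangency}
\nabla F(f)\text{ vanishes on }hE_N
\end{equation}
at a general point of $Y$, and hence at every point of $Y$.

The forms $f$ arising from $Y$ make up a cone of dimension $t+1$, which $\nabla F$ maps into $\Xi_{n-N}$. By Lemmas \ref{lemma: rank}(i) and \ref{lemma: differential}(ii), $t+1\le2(n-N)+s$. Since $t\le N$, the first bound follows.

For the second bound, suppose on the contrary that
\begin{equation}\label{eq: contrary}
2t\ge n+s+2\gamma-2.
\end{equation}
Let $\varpi$ be the largest prime not exceeding $N+1$, so that $\varpi\ge N+2-\gamma$. Put $a:=n+1-\varpi\ge0$, $b:=a+s$ and $c:=N-t$. Then $c+b\le n+s+\gamma-1-t$. Using \eqref{eq: contrary}, $t\le N$ and $\gamma\ge2$, we obtain
\begin{equation}\label{eq: numerics}
c+b\le t+1-\gamma<\varpi,\qquad 2c+b\le N,\qquad \mu_i\le n-t+1\le t+3-2\gamma<\varpi.
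\end{equation}

The Chow ring of $B$ is $\Z[z_1,\ldots,z_N]/(z_1^2,\ldots,z_N^2)$. Let $H:=\sum\mu_iz_i$ and $X:=\sum(\mu_i-1)z_i$. Then $f$ and $h$ are nowhere vanishing sections of $E_n\otimes\mathcal O(H)$ and $E_{n-N}\otimes\mathcal O(X)$. Multiplication by $h$ on the subspace $E_{\varpi-1}\subset E_N$ gives an exact sequence of vector bundles
$$0\to E_{\varpi-1}\otimes\mathcal O(-X)\to E_n\otimes\mathcal O\to\mathcal E\to0.$$
Here $\mathcal E$ has rank $a$ and total Chern class $(1-X)^{-\varpi}$. Consider the bundle of rank $b$
$$\mathcal N:=\big(\mathcal E^\vee\otimes\mathcal O((d-1)H)\big)\oplus\mathcal O(H)^{\oplus s}.$$
Choose $s$ linear forms on $E_n$ with no common nonzero root in $Z(F)$. By \eqref{eq: tangency}, $\nabla F(f)$ and the values of these forms at $f$ define a section of $\mathcal N|_Y$, and this section vanishes nowhere. Therefore
\begin{equation}\label{eq: Chern}
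c_b(\mathcal N)\cdot[Y]=0.
\end{equation}
The class $[Y]$ has degree $c$, and it is nonzero because $B$ is projective. We reach a contradiction by showing that multiplication by $c_b(\mathcal N)$ is injective in degree $c$.

\smallskip
\noindent\textbf{First case: $\varpi\ge d$.} Modulo $\varpi$ we have $(1-X)^\varpi\equiv1-\sum(\mu_i-1)^\varpi z_i^\varpi=1$. So the Chern classes of $\mathcal E$ of positive degree vanish modulo $\varpi$, and
$$c_b(\mathcal N)\equiv(d-1)^aH^b\pmod\varpi.$$
The integers $d-1$ and $\mu_i$ are prime to $\varpi$. By \eqref{eq: numerics} and Lemma \ref{lemma: Lefschetz mod prime}, the multiplication is injective modulo $\varpi$. It is then injective over $\Z$.

\smallskip
\noindent\textbf{Second case: $\varpi\le d-1$.} The assertion concerns only the integer polynomial $c_b(\mathcal N)$, so we may construct $B$, $\mathcal E$ and $\mathcal N$ over $\mathbb C$. For $a\ge1$ we have
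$$\mathcal E^\vee\otimes\mathcal O((d-1)H)\cong{\textstyle\bigwedge^{a-1}}\mathcal E\otimes\mathcal O((d-1)H-\varpi X).$$
The first factor is globally generated. The second is ample, because $(d-1)H-\varpi X$ has positive coefficients. Hence $\mathcal N$ is ample. The Bloch--Gieseker theorem (\cite{BG71}; see \cite[Theorem 7.1.10]{Laz04}) states that, for an ample bundle of rank $b$ on a smooth complex projective variety of dimension $N$, cup product with $c_b$ is injective on the $i$th complex cohomology group for $i\le N-b$. By \eqref{eq: numerics} this applies with $i=2c$.
\end{proof}

\begin{remark}
The coefficient $1/2$ of $n$ cannot be lowered. For odd $n\ge3$, the form $F:=\sum_{i<n/2}a_ia_{n-i}$ has $Z(F)=\{0\}$. If $T^{(n+3)/2}$ divides $f$, then $\nabla F(f)$ vanishes on all multiples of $T^{(n+1)/2}$. Thus $\dim\Sigma(F)\ge(n-3)/2$.
\end{remark}

\subsection{The behavior at infinity}
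Let $G$ have rank at least $\rho\ge1$, and let $G^h$ be its homogenization. This is a form on $E_n$ whose restriction to $E_{n-1}$ is $G^\tp$. The equation $G^h(l_1\cdots l_n)=0$ defines $\overline V\subset(\Pp^1)^n$, with $\overline V\cap\A^n=V$.

We stratify $(\Pp^1)^n$ according to which coordinates equal $\infty$. A stratum with $j$ such coordinates is a copy of $\A^{n-j}$, and multiplication maps it onto the monic polynomials of degree $n-j$. Let $\Sigma\subset\overline V$ be the closed set of points at which the differential of the equation vanishes along the stratum of the point.

\begin{corollary}\label{coro: Sigma}
We have $\dim\Sigma\le n-2\kappa(\rho)$.
\end{corollary}

\begin{proof}
The cone $Z(G^h)$ meets the hyperplane $E_{n-1}$ inside $Z(G^\tp)$, so $\dim Z(G^h)\le n-\rho+1$. By Lemma \ref{lemma: rank}(ii), for $j<n$ we may apply Theorem \ref{th: singular locus} to $G^h|_{E_{n-j}}$ with $s:=n-\rho+1+j$. Hence $\Sigma$ meets each stratum of codimension $j$ in dimension at most
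$$\min\{n-\rho/3,\ n-\rho/2+\gamma-1\}=n-2\kappa(\rho).$$
This number is nonnegative, so the bound also holds for $j=n$.
\end{proof}

For the weighted rank we use the closure in $\Pp^n$, as in \cite{MPP20}. Let $\Sigma_\wt$ be the closed set of points at which the projective hypersurface defined by $G\circ\Pi$ is singular or not transversal to the hyperplane at infinity.

\begin{lemma}\label{lemma: weighted Sigma}
If $\rk_\wt(G)\ge\rho\ge1$, then $\dim\Sigma_\wt\le n-\rho/3$.
\end{lemma}

\begin{proof}
The leading form of $G\circ\Pi$ is $G^\wt\circ\Pi$. The points of $\Sigma_\wt$ at infinity are critical points of this form. So it suffices to show that its critical locus in $\A^n$ has dimension at most $n-\rho/3$.

Let $\bfs x$ be a critical point with exactly $n-e$ distinct coordinates. By Lemma \ref{lemma: differential}(i), the functional $\nabla G^\wt(\Pi(\bfs x))$ on $E_{n-1}$ belongs to $\Xi_e$. By Lemmas \ref{lemma: rank}(i) and \ref{lemma: differential}(ii), such points form a set of dimension at most $\min\{n-e,\,2e+n-\rho\}\le n-\rho/3$.
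\end{proof}

\section{Estimates on the cohomology of the variety of roots}\label{sec: cohomology}

The total Betti number of $V$ can grow like $n!$, which is too fast for our purpose. We bound instead the multiplicity of each character of $\mathbb S_n$, by comparison with general equations.

\subsection{General complete intersections}
Fix $0\le j\le n-1$. Consider tuples $\bfs Q=(Q_0,\ldots,Q_j)$ of forms on $E_n$, where $Q_0$ has degree $d$ and the others are linear. Let $W(\bfs Q)\subset\A^n$ be the set of their monic common zeros. We call $\bfs Q$ \emph{transversal} if, on each stratum of $(\Pp^1)^n$, the equations $Q_i(l_1\cdots l_n)$ have independent differentials at all their common zeros.

\begin{lemma}\label{lemma: transversal}
Over any algebraically closed field of characteristic different from $\ell$, the transversal tuples form a dense open set. For transversal $\bfs Q$, the number $\beta^i_{\chi,j}:=b^i_\chi(W(\bfs Q))$ depends neither on $\bfs Q$ nor on the field.
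\end{lemma}

\begin{proof}
Let $S$ be the affine space of tuples over $\Z[1/\ell]$. Transversality fails on a closed subset of $(\Pp^1)^n\times S$, so the transversal tuples form an open subscheme $S^\circ$.

Over a field, the points of a stratum with exactly $N$ distinct finite coordinates form a set of dimension $N$. At each of them, the differential of multiplication along the stratum has rank $N$, by Lemma \ref{lemma: differential}(i). The values and first derivatives of the $Q_i$ at the image point can be prescribed arbitrarily. Hence failure at the given point is a condition of codimension $j+1+\max\{0,N-j\}>N$ on $\bfs Q$. This proves density.

Over $S^\circ$, the varieties $\Pi^{-1}(W(\bfs Q))$ form the complement of a relative normal crossings divisor in a smooth proper scheme. Their compactly supported cohomology groups therefore form lisse sheaves with an action of $\mathbb S_n$. Since $S^\circ$ is connected, the multiplicities are constant.
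\end{proof}

\begin{lemma}\label{lemma: generic Betti}
{\rm(i)} Let $v:=n-1-j$ and $i>v$. Then $\beta^i_{\chi,j}=1$ if $i=2v$ and $\chi$ is trivial, and $\beta^i_{\chi,j}=0$ otherwise.

{\rm(ii)} We have $\sum_{j=0}^{n-1}\beta^{\,n-1-j}_{\chi,j}\le n\,\chi(1)\,(d+1)^n$.
\end{lemma}

\begin{proof}
We may take $\bfs Q$ general over $\mathbb C$. Applying $({\sf C}_2)$ to $Q_0,\ldots,Q_j$ in turn gives $\beta^i_{\chi,j}=b_\chi^{i+2j+2}(\A^n)$ for $i>v$. This is (i).

Let $\epsilon_j$ be the virtual character of $\mathbb S_n$ on $\sum_i(-1)^iH^i_c(\Pi^{-1}(W(\bfs Q)))$. By (i) and $({\sf C}_1)$,
\begin{equation}\label{eq: Euler}
\beta^{\,n-1-j}_{\chi,j}\le1+\frac{\chi(1)}{n!}\sum_{\sigma\in\mathbb S_n}|\epsilon_j(\sigma)|.
\end{equation}
By the Lefschetz formula for automorphisms of finite order, $\epsilon_j(\sigma)$ is the Euler characteristic of the fixed locus of $\sigma$.

Let $\sigma$ have cycles of lengths $\mu_1,\ldots,\mu_N$, and put $H:=\sum\mu_iz_i$ as before. The fixed locus is cut out in $\A^N\subset(\Pp^1)^N$ by general members of base point free systems of classes $dH,H,\ldots,H$. By Bertini's theorem their intersection is smooth and transversal to the boundary. The logarithmic tangent bundle of $(\Pp^1)^N$ along the boundary has total Chern class $\prod(1+z_i)$. The logarithmic Gauss--Bonnet formula now gives
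$$\epsilon_j(\sigma)=\int_{(\Pp^1)^N}\prod_{i=1}^N(1+z_i)\cdot\frac{dH}{1+dH}\Big(\frac H{1+H}\Big)^j.$$
It follows that $\sum_j|\epsilon_j(\sigma)|\le\sum_{a=1}^nw_a\int\prod(1+z_i)H^a$, where
$$\sum_{a\ge1}w_aH^a:=\frac{dH}{1-dH}\cdot\frac{1-H}{1-2H},\qquad w_a=d^a+\sum_{i=1}^{a-1}2^{i-1}d^{a-i}\le a\,d^a.$$

The integral $\int\prod(1+z_i)H^a$ is $a!$ times the number of $a$--element subsets of $\{1,\ldots,n\}$ whose elements lie in distinct cycles of $\sigma$. A given subset has this property for a proportion $1/a!$ of all $\sigma$. So the average of the integral over $\mathbb S_n$ is $\binom na$, and the average of $\sum_j|\epsilon_j(\sigma)|$ is at most $n((d+1)^n-1)$. Summing \eqref{eq: Euler} over $j$ gives (ii).
\end{proof}

\subsection{Arbitrary hypersurfaces}
We return to $W=\{G=0\}$ and $V=\Pi^{-1}(W)$.

\begin{theorem}\label{th: cohomology}
Let $G$ have degree at most $d$, and rank or weighted rank at least $\rho\ge1$. Let $\kappa:=\kappa(\rho)$.

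{\rm(i)} For every $\chi$ we have $\sum_ib^i_\chi(W)\le n\,\chi(1)\,(d+1)^n$.

{\rm(ii)} If $\kappa>1$, then $H^i_c(V,\Ql)=0$ for $2n-2\kappa<i<2n-2$, and $H_c^{2n-2}(V,\Ql)$ has dimension one.
\end{theorem}

\begin{proof}
(i) Let $W_j$ be the intersection of $W$ with $j$ general hyperplanes, for $0\le j\le n-1$. Applying $({\sf C}_2)$ $j$ times, we get $b_\chi^{n-1+j}(W)\le b_\chi^{n-1-j}(W_j)$. Homogenize $G$ to degree $d$ and join the equations of $W_j$ to a transversal tuple by a line. Then $({\sf C}_3)$ gives $b_\chi^{n-1-j}(W_j)\le\beta^{\,n-1-j}_{\chi,j}$. We conclude by $({\sf C}_1)$ and Lemma \ref{lemma: generic Betti}(ii).

(ii) For the weighted rank we use \cite[Lemma 2.4]{Saw21}. It concerns a projective complete intersection of dimension $v$ which is smooth and transversal to the hyperplane at infinity outside a closed set $Z$. It states that the affine part has $H^i_c=0$ for $v+\dim Z+1<i<2v$, and that $H^{2v}_c$ has dimension one if $\dim Z<v-1$. With $v=n-1$ and Lemma \ref{lemma: weighted Sigma}, this is our assertion.

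For the ordinary rank we repeat the argument of that lemma in $(\Pp^1)^n$. We may assume that $d=\deg G$. Take a transversal $Q_0$ and consider the pencil of hypersurfaces of $(\Pp^1)^n$ defined by $(1-t)G^h+tQ_0$. Let $\mathcal K$ be the sheaf $\Ql$ on the affine part of the total space, extended by zero. Its vanishing cycles at $t=0$ fit into an exact sequence
$$H^{i-1}(\overline V,R\Phi\mathcal K)\to H^i_c(V,\Ql)\to H^i_c(V_{\bar\eta},\Ql)\to H^i(\overline V,R\Phi\mathcal K),$$
where the geometric generic member $V_{\bar\eta}$ is transversal.

Near a point of $\overline V\setminus\Sigma$, the pencil is smooth over the $t$--line and its boundary is a relative normal crossings divisor. Hence $R\Phi\mathcal K$ is supported on $\Sigma$ \cite[XIII, 2.1.11]{SGA7}. Moreover, $R\Phi\mathcal K[n-1]$ lies in nonpositive perverse degrees \cite[Corollaire 4.6]{Ill94}. It follows that $H^i(\overline V,R\Phi\mathcal K)=0$ for $i>n-1+\dim\Sigma$. By Corollary \ref{coro: Sigma}, the middle arrow is an isomorphism for $i>2n-2\kappa$. Lemma \ref{lemma: generic Betti}(i) with $j=0$ finishes the proof.
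\end{proof}

\section{The distribution of factorization patterns}\label{sec: patterns}

For a function $\alpha$ on $\fq[T]_n$ and a polynomial $G$ on $\A^n$ defined over $\fq$, we write
$$\Delta(\alpha,G):=\sum_{f:\,G(f)=0}\alpha(f)-\frac1q\sum_f\alpha(f).$$
We first bound $\Delta(\alpha,G)$ for functions $\alpha$ which count tuples of roots, and then pass to indicator functions of patterns.

\subsection{Patterns and tuples of roots}
Let $\Lambda$ be the von Mangoldt function of $\fq[T]$, let $\Lambda_i$ be its restriction to $\fq[T]_i$, and denote Dirichlet convolution by $*$. For a pattern $\bn=1^{\nu_1}\cdots n^{\nu_n}$ of degree $n$, put
$$\Lambda_\bn:=\mathcal T(\bn)\,\Lambda_1^{*\nu_1}*\cdots*\Lambda_n^{*\nu_n}.$$
The value $\Lambda_i(g)$ is the number of elements of $\mathbb F_{q^i}$ with characteristic polynomial $g$. So, if $\sigma\in\mathbb S_n$ has cycle type $\bn$, then $\Lambda_\bn(f)/\mathcal T(\bn)$ is the number of points of $\Pi^{-1}(f)$ fixed by $\sigma\circ\mathrm{Frob}_q$. In particular, $\sum_f\Lambda_\bn(f)=\mathcal T(\bn)q^n$.

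\begin{proposition}\label{prop: roots}
Let $0\le n\le r$. If $G$ has degree at most $d$, and rank or weighted rank at least $\rho\in\Z$, then
$$|\Delta(\Lambda_\bn,G)|\le r\,M(\bn)\,(2d+2)^n\,q^{\,n-\kappa(\rho)}.$$
\end{proposition}

\begin{proof}
The bound is trivial for $\rho\le0$, so let $\rho\ge1$. We have $\Delta(\Lambda_\bn,G)=\mathcal T(\bn)(N_\sigma-q^{n-1})$, where $N_\sigma$ is the number of fixed points of $\sigma\circ\mathrm{Frob}_q$ on $V$. By the trace formula,
$$N_\sigma=\sum_i(-1)^i\sum_\chi\chi(\sigma)\operatorname{tr}\big(\mathrm{Frob}_q\,|\,H^i_c(W,\mathcal F_\chi)\big).$$
The eigenvalues on $H^i_c$ have absolute value at most $q^{i/2}$ \cite{Del80}.

Put $C:=n(d+1)^n\sum_\chi\chi(1)|\chi(\sigma)|\ge1$ and apply Theorem \ref{th: cohomology}. If $\kappa>1$, the top degree contributes $q^{n-1}$, and all the other nonzero terms have $i\le2n-2\kappa$. If $\kappa\le1$, we use $0\le N_\sigma\le Cq^{n-1}$. In both cases $|N_\sigma-q^{n-1}|\le Cq^{n-\kappa}$.

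It remains to bound $C$. The virtual character $\sum_\chi\chi(\sigma)\chi$ corresponds to the product of power sums $\prod_ip_i^{\nu_i}$. Each $p_i$ is the alternating sum of the hook characters of $\mathbb S_i$, whose degrees add up to $2^{i-1}$. The product corresponds to induction from a subgroup of index $M(\bn)$. Therefore $\sum_\chi\chi(1)|\chi(\sigma)|\le2^nM(\bn)$.
\end{proof}

Let $1_\bl$ be the indicator function of the polynomials with pattern $\bl$. It agrees with $\Lambda_\bl$ on square--free polynomials, and the next lemma describes the correction elsewhere. Patterns are added by adding their exponents.

\begin{lemma}\label{lemma: repeated factors}
We have $0\le\Lambda_\bn\le1$. Further, there are functions $K_{\bfs\eta}$ on $\fq[T]_j$, indexed by the patterns $\bfs\eta$ of degree $j\ge0$, such that
$$1_\bl=\sum_{\bfs\eta+\bn=\bl}K_{\bfs\eta}*\Lambda_\bn,\qquad\sum_{\deg\bfs\eta=j}\ \sum_{k\in\fq[T]_j}|K_{\bfs\eta}(k)|\le\binom{j+3}3q^{j/2}.$$
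The same holds for the indicator function of the square--free polynomials with pattern $\bl$.
\end{lemma}

\begin{proof}
We write functions as formal sums of symbols $[f]$, with $[f][g]=[fg]$. Let $t_1,t_2,\ldots$ be indeterminates and $\bfs t^\bl:=\prod t_i^{\lambda_i}$. With $P$ running over the monic irreducible polynomials,
\begin{align*}
\sum_\bl\bfs t^\bl1_\bl&=\prod_P(1-t_{\deg P}[P])^{-1}=\exp\Big(\sum_P\sum_{a\ge1}\frac{t_{\deg P}^a}a[P^a]\Big),\\
\sum_\bn\bfs t^\bn\Lambda_\bn&=\exp\Big(\sum_{i\ge1}\frac{t_i\Lambda_i}i\Big)=\exp\Big(\sum_P\sum_{a\ge1}\frac{t_{a\deg P}}a[P^a]\Big).
\end{align*}
The two series agree when all $t_i=1$. This gives $\sum_\bn\Lambda_\bn=1$, and hence the first assertion.

Define $\sum\bfs t^{\bfs\eta}K_{\bfs\eta}$ as the quotient of the first series by the second. The terms with $a=1$ cancel in its logarithm. The absolute values of the coefficients in degree $i$ of this logarithm add up to at most
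$$\frac2i\sum_{\deg P\mid i,\ \deg P<i}\deg P\ \le\ \frac2i\sum_{1\le e\le i/2}q^e\ \le\ \frac{4q^{i/2}}i.$$
Thus the double sum in the statement is at most the coefficient of $U^j$ in $(1-q^{1/2}U)^{-4}$. For square--free polynomials, replace $t_{\deg P}^a$ by $-(-t_{\deg P})^a$.
\end{proof}

\subsection{The estimate for $|\mathcal A_\bl|$}
Fix a nontrivial additive character $\psi$ of $\fq$. By orthogonality,
\begin{equation}\label{eq: orthogonality}
|\mathcal A_\bl|-q^{-m}|\mathcal L_\bl|=q^{-m-m'}\sum_{\bfs y\ne\bfs0,\ \bfs z}\ \sum_f1_\bl(f)\,\psi(G_{\bfs y,\bfs z}(f)),
\end{equation}
where $G_{\bfs y,\bfs z}$ is the essential combination with coefficients $(\bfs y,\bfs z)$.

\begin{proof}[Proof of Theorem \ref{th: main}]
Averaging the inner sum of \eqref{eq: orthogonality} over the nonzero multiples of $(\bfs y,\bfs z)$ turns it into $\frac q{q-1}\Delta(1_\bl,G_{\bfs y,\bfs z})$. So the left--hand side is at most $2\max_G|\Delta(1_\bl,G)|$ in absolute value, with $G$ running over the essential combinations.

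By Lemma \ref{lemma: repeated factors},
$$\Delta(1_\bl,G)=\sum_{\bfs\eta+\bn=\bl}\ \sum_kK_{\bfs\eta}(k)\,\Delta(\Lambda_\bn,G^{[k]}).$$
If $\deg k=j$, the relevant rank of $G^{[k]}$ is at least $\rho-2j$, by Lemma \ref{lemma: fixing a factor}. Also $M(\bn)\le M(\bl)$. Hence Proposition \ref{prop: roots} and \eqref{eq: kappa} give
\begin{align*}
|\Delta(1_\bl,G)|&\le\sum_{j=0}^r\binom{j+3}3q^{j/2}\cdot r\,M(\bl)\,(2d+2)^{r-j}\,q^{\,r-j-\kappa+j/2}\\
&\le(6/5)^4\,r\,M(\bl)\,(2d+2)^r\,q^{\,r-\kappa},
\end{align*}
because $2d+2\ge6$. Since $2(6/5)^4<5$, the theorem follows. The square--free case is identical.
\end{proof}

\section{Examples of nonlinear families}\label{sec: examples}

In this section we check our hypotheses for three classes of families. We take $m'=0$ and write $\mathcal P_\bl$ for the set of all elements of $\fq[T]_r$ with pattern $\bl$.

\subsection{Families which are smooth at infinity}
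Let $m<r$ and $2\le\deg G_i\le d$. Suppose that the Jacobian matrix of $G_1^\tp,\ldots,G_m^\tp$ has rank $m$ at each of their nonzero common zeros. The leading form $F$ of an essential combination is then a nontrivial combination of forms $G_i^\tp$ of equal degree. The cone $Z(F)$ meets $\{G_1^\tp=\cdots=G_m^\tp=0\}$ only at $\bfs0$, so $\dim Z(F)\le m$. Thus $({\sf R})$ holds with $\rho=r-m$, and Theorem \ref{th: main} yields the following.

\begin{theorem}
For such a family, with arbitrary terms of lower degree,
$$\big||\mathcal A_\bl|-q^{-m}|\mathcal P_\bl|\big|\le5\,r\,M(\bl)\,(2d+2)^r\,q^{\min\{(3r+m)/4+(\gamma-1)/2,\ (5r+m)/6\}}.$$
In particular, for fixed $m$, $d$ and $q>(2d+2)^4$, the number of irreducible elements of $\mathcal A$ is asymptotic to $q^{r-m}/r$ as $r\to\infty$.
\end{theorem}

\subsection{The quadrics of \cite{Mer24} and \cite{Che26}}
Let $q$ be odd and $m=1$. Suppose that
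$$G_1^\tp=\sum_{j=0}^bc_j\sum_{i=j}^{r-1}A_iA_{i-j},\qquad c_b\ne0.$$
The Rudin--Shapiro form is the case $b=1$, $c_0=0$, $c_1=1$. The matrix of $\nabla G_1^\tp$ has a nonsingular triangular submatrix of size $r-b$, so $({\sf R})$ holds with $\rho=r-b$. For fixed $b$, Theorem \ref{th: main} counts the irreducible elements of $\mathcal A$ with error $6^rq^{3r/4+o(r)}$. This improves the error $q^{19r/20+o(r)}$ of \cite{Che26} for every $q>6^5$. If $b\ge1$, the argument is also valid for even $q$.

\subsection{The nonlinear family of \cite{MPP20}}
Let $r\ge3$ and $f^*:=1+A_{r-1}U+\cdots+A_0U^r$. The family of \cite[\S5.3]{MPP20} is defined by a Toeplitz--Hessenberg determinant. Up to sign, it is the coefficient $G$ of $U^{r-1}$ in $1/f^*$. The corresponding exponential sums are of Kloosterman type; see \cite{Bag24} for bounds on such sums by bilinear methods.

The polynomial $G$ has degree $r-1$ and is weighted homogeneous. For $1\le i\le r-1$, the derivative $\partial G/\partial A_{r-i}$ is the coefficient of $U^{r-1-i}$ in $-(f^*)^{-2}$. Hence $Z(G)$ is given by $(f^*)^{-2}\equiv1\pmod{U^{r-1}}$. For odd $q$ this means that $A_{r-1}=\cdots=A_2=0$. So $({\sf R}_\wt)$ holds with $\rho=r-2$.

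\begin{theorem}
For odd $q$, the family $\mathcal A:=\{f\in\fq[T]_r:G(f)=0\}$ satisfies
$$\big||\mathcal A_\bl|-q^{-1}|\mathcal P_\bl|\big|\le5\,r\,M(\bl)\,(2r)^r\,q^{(5r+2)/6}.$$
\end{theorem}

For $r\ge12$ this exponent is smaller than the exponent $r-3/2$ of \eqref{eq: MPP}. The further conditions of \cite{MPP20} on the characteristic and on the parity of $r$ are not needed.

\section{Uniform distribution over a fixed field}\label{sec: fixed field}

In this section we prove Theorem \ref{th: fixed field}. As in \cite{BL19}, \cite{Mer24} and \cite{MR25}, we reduce to bilinear sums by Vaughan's identity. We then bound these sums by the dimension count of Lemma \ref{lemma: differential}(ii). Assume that $p>2d$ and put $\theta:=(2d/q)^{1/(10\cdot4^d)}<1$. We write $\mathbb E$ for averages over $\fq$--points.

\subsection{Bilinear sums}
The first lemma is the finite field form of an estimate of Birch \cite{Bir62}.

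\begin{lemma}\label{lemma: Weyl}
If a polynomial $Q$ over $\fq$, in any number of variables, has degree $D\le2d$ and rank at least $u\ge1$, then $|\mathbb E\,\psi(Q)|\le\theta^{20u}$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the symmetric multilinear form attached to $Q^\tp$. By Weyl differencing, $|\mathbb E\,\psi(Q)|^{2^{D-1}}$ is at most the proportion of tuples with $\Gamma(\bfs h_1,\ldots,\bfs h_{D-1},\cdot)=0$. These equations define a cone which meets the diagonal in $Z(Q^\tp)$, because $p>D$. So the cone has codimension at least $u$. Taking $u$ general combinations of the equations, we place it in a variety of codimension $u$ and degree at most $(D-1)^u$. By \cite[Lemma 2.1]{CM06}, the proportion is at most $((D-1)/q)^u$. Finally, $(2d/q)^{u/2^{2d-1}}=\theta^{20u}$.
\end{proof}

\begin{lemma}\label{lemma: bilinear}
Let $G$ on $\A^n$ have degree at most $d$ and rank at least $3u+2$, where $u\ge1$. Let $n=a+b$ with $a,b\ge u$. If $\alpha$ and $\beta$ are functions on $\fq[T]_a$ and $\fq[T]_b$ bounded by $1$, then
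$$\big|\mathbb E_{g,h}\,\alpha(g)\beta(h)\psi(G(gh))\big|\le\theta^{5u}.$$
\end{lemma}

\begin{proof}
Write $g=T^a+\tilde g$ and $h=T^b+\tilde h$. The component of $G(gh)$ of degree $2\deg G$ is $\Phi:=F(\tilde g\tilde h)$, where $F:=G^\tp|_{E_{n-2}}$. By Lemma \ref{lemma: rank}(ii), $\dim Z(F)\le n-1-3u$.

We claim that $\dim Z(\Phi)\le n-u$. The pairs with $\tilde g\tilde h=0$ form a set of dimension at most $n-u$. Now consider pairs of nonzero binary forms $(\tilde g,\tilde h)\in E_{a-1}\times E_{b-1}$ whose greatest common divisor $w$ has degree $e$. They form a set of dimension at most $n-e$, and $\tilde gE_{b-1}+\tilde hE_{a-1}=wE_{n-2-e}$. If such a pair lies in $Z(\Phi)$, then $\nabla F(\tilde g\tilde h)\in\Xi_e$. Multiplication has fibers of dimension one over nonzero forms. By Lemmas \ref{lemma: rank}(i) and \ref{lemma: differential}(ii), these pairs contribute dimension at most $\min\{n-e,\,2e+n-3u\}\le n-u$. This proves the claim.

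By two applications of the Cauchy--Schwarz inequality, the fourth power of the quantity to be bounded is at most $\mathbb E\,\psi(Q)$, where
$$Q:=G(g_1h_1)-G(g_1h_2)-G(g_2h_1)+G(g_2h_2).$$
The cone $Z(Q^\tp)$ meets the subspace $\tilde g_2=\tilde h_2=0$ inside $Z(\Phi)$. Hence $\rk(Q)\ge u$, and Lemma \ref{lemma: Weyl} applies.
\end{proof}

\subsection{Sums over a factorization pattern}

\begin{proposition}\label{prop: fixed field}
Let $0\le n\le r$, and let $G$ on $\A^n$ have degree at most $d$ and rank at least $\rho\in\Z$. For every pattern $\bn$ of degree $n$,
$$\Big|\sum_f\Lambda_\bn(f)\psi(G(f))\Big|\le2r\,q^n\,\theta^{\rho-4}.$$
\end{proposition}

\begin{proof}
We may assume that $u:=\lfloor\rho/5\rfloor\ge1$. Then $n\ge5u\ge\rho-4$. If $\bn=\bn'+\bn''$, then $\Lambda_\bn$ is $\Lambda_{\bn'}*\Lambda_{\bn''}$ times a constant in $(0,1]$, and both factors are bounded by $1$. So Lemma \ref{lemma: bilinear} gives the result if $\bn'$ and $\bn''$ can be chosen of degree at least $u$. This is possible when the largest part of $\bn$ lies in $[u,n-u]$. It is also possible when all parts are smaller than $u$, by collecting parts until their sum first reaches $u$.

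There remains the case of a part $n_1>n-u$. Fix the factor $k$, of degree at most $u-1$, which corresponds to the other parts. Then $G':=G^{[k]}$ has rank at least $3u+2$, and it suffices to show that
\begin{equation}\label{eq: prime sum}
\Big|\sum_f\frac{\Lambda_{n_1}(f)}{n_1}\psi(G'(f))\Big|\le2r\,q^{n_1}\theta^{5u}.
\end{equation}

Let $\mu$ be the M\"obius function, and let subscripts denote truncation by degree. On $\fq[T]_{n_1}$, Vaughan's identity reads
$$\Lambda=\mu_{\le u}*\deg-(\mu_{\le u}*\Lambda_{\le u})*1+\mu_{>u}*(\Lambda_{>u}*1).$$
The two functions in parentheses are bounded by $\Lambda*1=\deg$. Splitting according to the degree of the first factor, we write $\Lambda_{n_1}/n_1$ as a sum of at most $n_1+u\le2r$ convolutions $\alpha*\beta$ with $|\alpha|,|\beta|\le1$. Since $n_1\ge3u$, each of them is of one of two kinds.

If both degrees are at least $u$, we apply Lemma \ref{lemma: bilinear}. Otherwise $\beta$ is constant and $\alpha$ is supported in degree at most $u$. Fixing the argument of $\alpha$ then leaves a polynomial of rank at least $u$, by Lemma \ref{lemma: fixing a factor}, and we apply Lemma \ref{lemma: Weyl}. Each convolution thus contributes at most $q^{n_1}\theta^{5u}$, which proves \eqref{eq: prime sum}.
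\end{proof}

\begin{proof}[Proof of Theorem \ref{th: fixed field}]
By Lemmas \ref{lemma: fixing a factor} and \ref{lemma: repeated factors} and Proposition \ref{prop: fixed field}, each inner sum of \eqref{eq: orthogonality} has absolute value at most
$$\sum_{j=0}^r\binom{j+3}3q^{j/2}\cdot2r\,q^{r-j}\theta^{\rho-2j-4}\le2r\binom{r+4}4q^r\theta^{\rho-4}\le(r+2)^5q^r\theta^{\rho-4}.$$
Here we used $\theta^2\ge q^{-1/2}$. There are fewer than $q^{m+m'}$ such sums, and the theorem follows.
\end{proof}

\begin{thebibliography}{GMPP23}

\bibitem[Bag24]{Bag24} C. Bagshaw, \emph{Bilinear Kloosterman sums in function fields and the distribution of irreducible polynomials}, arXiv:2401.10399.

\bibitem[BHP01]{BHP01} R. Baker, G. Harman and J. Pintz, \emph{The difference between consecutive primes, II}, Proc. London Math. Soc. \textbf{83} (2001), 532--562.

\bibitem[BBR15]{BBR15} E. Bank, L. Bary-Soroker and L. Rosenzweig, \emph{Prime polynomials in short intervals and in arithmetic progressions}, Duke Math. J. \textbf{164} (2015), 277--295.

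\bibitem[BBD82]{BBD82} A. Beilinson, J. Bernstein and P. Deligne, \emph{Faisceaux pervers}, Ast\'erisque \textbf{100} (1982).

\bibitem[BL19]{BL19} P.-Y. Bienvenu and T. H. L\^e, \emph{Linear and quadratic uniformity of the M\"obius function over $\fq[t]$}, Mathematika \textbf{65} (2019); arXiv:1711.05358.

\bibitem[Bir62]{Bir62} B. Birch, \emph{Forms in many variables}, Proc. Roy. Soc. London Ser. A \textbf{265} (1962), 245--263.

\bibitem[BG71]{BG71} S. Bloch and D. Gieseker, \emph{The positivity of the Chern classes of an ample vector bundle}, Invent. Math. \textbf{12} (1971), 112--117.

\bibitem[CM06]{CM06} A. Cafure and G. Matera, \emph{Improved explicit estimates on the number of solutions of equations over a finite field}, Finite Fields Appl. \textbf{12} (2006), 155--185.

\bibitem[CMP17]{CMP17} E. Cesaratto, G. Matera and M. P\'erez, \emph{The distribution of factorization patterns on linear families of polynomials over a finite field}, Combinatorica \textbf{37} (2017), 805--836.

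\bibitem[Che26]{Che26} K. Cheng, \emph{Banded quadratic digit functions along irreducible polynomials over finite fields}, arXiv:2605.25877.

\bibitem[Coh70]{Coh70} S. Cohen, \emph{The distribution of polynomials over finite fields}, Acta Arith. \textbf{17} (1970), 255--271.

\bibitem[Coh72]{Coh72} S. Cohen, \emph{Uniform distribution of polynomials over finite fields}, J. London Math. Soc. (2) \textbf{6} (1972), 93--102.

\bibitem[Del80]{Del80} P. Deligne, \emph{La conjecture de Weil, II}, Publ. Math. IH\'ES \textbf{52} (1980), 137--252.

\bibitem[SGA7]{SGA7} P. Deligne and N. Katz, \emph{Groupes de monodromie en g\'eom\'etrie alg\'ebrique, II}, Lecture Notes in Math. 340, Springer, 1973.

\bibitem[GHP99]{GHP99} S. Gao, J. Howell and D. Panario, \emph{Irreducible polynomials of given forms}, Contemp. Math. \textbf{225} (1999), 43--54.

\bibitem[GMPP23]{GMPP23} N. Gim\'enez, G. Matera, M. P\'erez and M. Privitelli, \emph{Smooth symmetric systems over a finite field and applications}, arXiv:2312.09477.

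\bibitem[Ha16]{Ha16} J. Ha, \emph{Irreducible polynomials with several prescribed coefficients}, Finite Fields Appl. \textbf{40} (2016), 10--25.

\bibitem[HM19]{HM19} D. Hast and V. Matei, \emph{Higher moments of arithmetic functions in short intervals: a geometric perspective}, Int. Math. Res. Not. (2019), 6554--6584.

\bibitem[Hay66]{Hay66} D. Hayes, \emph{The expression of a polynomial as a sum of three irreducibles}, Acta Arith. \textbf{11} (1966), 461--488.

\bibitem[Hoo91]{Hoo91} C. Hooley, \emph{On the number of points on a complete intersection over a finite field}, with an appendix by N. Katz, J. Number Theory \textbf{38} (1991), 338--358.

\bibitem[Ill94]{Ill94} L. Illusie, \emph{Autour du th\'eor\`eme de monodromie locale}, Ast\'erisque \textbf{223} (1994), 9--57.

\bibitem[Kat93]{Kat93} N. Katz, \emph{Affine cohomological transforms, perversity, and monodromy}, J. Amer. Math. Soc. \textbf{6} (1993), 149--222.

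\bibitem[Laz04]{Laz04} R. Lazarsfeld, \emph{Positivity in algebraic geometry, II}, Springer, 2004.

\bibitem[LS16]{LS16} H. Lee and B. Sturmfels, \emph{Duality of multiple root loci}, J. Algebra \textbf{446} (2016); arXiv:1508.00202.

\bibitem[MPP20]{MPP20} G. Matera, M. P\'erez and M. Privitelli, \emph{Factorization patterns on nonlinear families of univariate polynomials over a finite field}, J. Algebraic Combin. \textbf{51} (2020); arXiv:1807.08052.

\bibitem[M\'er24]{Mer24} L. M\'erai, \emph{Rudin--Shapiro function along irreducible polynomials over finite fields}, arXiv:2411.19012.

\bibitem[MR25]{MR25} L. Mili\'cevi\'c and \v Z. Randjelovi\'c, \emph{M\"obius function is strongly orthogonal to polynomial phases over $\mathbb F_p[t]$}, arXiv:2512.17633.

\bibitem[Pol13]{Pol13} P. Pollack, \emph{Irreducible polynomials with several prescribed coefficients}, Finite Fields Appl. \textbf{22} (2013), 70--78.

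\bibitem[Saw21a]{Saw21} W. Sawin, \emph{Square-root cancellation for sums of factorization functions over short intervals in function fields}, Duke Math. J. \textbf{170} (2021); arXiv:1809.05137.

\bibitem[Saw21b]{Saw21b} W. Sawin, \emph{Square-root cancellation for sums of factorization functions over squarefree progressions in $\fq[t]$}, arXiv:2102.09730.

\bibitem[WZ25]{WZ25} D. Wan and D. Zhang, \emph{Betti number bounds for varieties and exponential sums}, arXiv:2501.12623.

\bibitem[Wil90]{Wil90} R. Wilson, \emph{A diagonal form for the incidence matrices of $t$-subsets vs.\ $k$-subsets}, European J. Combin. \textbf{11} (1990), 609--615.

\end{thebibliography}

\end{document}
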